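\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Kissing configurations from $E_8$ blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The kissing number of $\R^n$ is the greatest number of non-overlapping unit balls that can touch one further unit ball. We improve the best lower bounds known in each dimension from $28$ through $35$. The largest gains are in $\R^{31}$, where we obtain $269966$ balls, and in $\R^{32}$, where the record rises from $352320$ to $427200$. They come from superimposing four copies of the Leech lattice. In $28$ through $30$ dimensions we extend the lifting construction of Cohn, Jiao, Kumar and Torquato. The proofs use linear algebra over $\F_2$ and require no computer calculations.
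\end{abstract}

\maketitle

\section{Introduction}

How many non-overlapping unit balls can touch a given unit ball in $\R^n$? The answer is the \emph{kissing number} $\tau_n$. We call $|x|^2$ the \emph{norm} of $x$, and by a \emph{kissing configuration} we mean a set of vectors of norm $4$ in which distinct vectors have inner product at most $2$. Then $\tau_n$ is the largest size of a kissing configuration in $\R^n$. The $196560$ minimal vectors of the Leech lattice are optimal in $\R^{24}$ (see Conway and Sloane~\cite{SPLAG}), but it has proved hard to make good use of a few more dimensions.

Cohn, Jiao, Kumar and Torquato~\cite[Theorem~7.5]{CJKT} improved on the laminated lattices in $25$ through $31$ dimensions. They chose sets of minimal vectors with inner products at most $1$, and replaced each chosen vector with two or three vectors tilted out of $\R^{24}$. Their sets had up to $480$ elements. Kallal, Kan and Wang~\cite{KKW} reached $488$, and Ma et al.~\cite{Ma} reached $496$ and also improved the choice of directions. Takhanov and Yun~\cite{TY} gained a few more points by moving the tilted vectors as a whole. In $25$ through $27$ dimensions there are larger configurations due to Kravatskiy~\cite{Kr}, Lindow (see~\cite{Yang}) and Yang et al.~\cite{Yang}, which use vectors outside the lattice or a second layer.

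From $32$ through $35$ dimensions, the records come instead from the construction of Edel, Rains and Sloane~\cite{ERS}, most recently with constant weight codes found by Lin~\cite{Lin}. All of these results depend on computer searches.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
Dimension & Bound from \cite{CJKT} & Previous bound & New bound\\ \hline
$28$ & $204188$ & $204522$ \cite{TY} & $206688$\\
$29$ & $207930$ & $209497$ \cite{TY} & $211520$\\
$30$ & $219008$ & $220442$ \cite{TY} & $224112$\\
$31$ & $230872$ & $238354$ \cite{TY} & $269966$\\
$32$ & $266544$ & $352320$ \cite{Lin} & $427200$\\
$33$ & & $370240$ \cite{Lin} & $428096$\\
$34$ & & $390980$ \cite{Lin} & $430784$\\
$35$ & & $415308$ \cite{Lin} & $434368$
\end{tabular}
\medskip
\caption{Lower bounds for kissing numbers}
\label{table:main}
\end{table}

In this paper we prove the bounds in the last column of Table~\ref{table:main}. The third column lists the best values we have found in papers and preprints. As we recall it, the online repository~\cite{Kr} exceeds those values in $28$ through $31$ dimensions, by fewer than $600$ points in each case; we have not been able to confirm its current entries. We do not improve the records in $25$, $26$ or $27$ dimensions.

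Our starting point, described in Section~\ref{sec:leech}, is the decomposition of the Leech lattice into three eight-dimensional blocks. In Section~\ref{sec:lift} we rotate one block, which allows us to lift sets of size $576$, and we add a second layer above the lifted vectors. In Section~\ref{sec:four} we adjoin a fourth block and place a Leech lattice on every three of the four. These lattices interfere so little that nearly half of their minimal vectors can be kept, and the vectors we discard leave room for $49920$ new ones. Apart from its final corollary, Section~\ref{sec:four} is independent of Section~\ref{sec:lift}.

\section{The Leech lattice in three blocks}\label{sec:leech}

Let $E$ be the $E_8$ lattice, scaled so that its $240$ \emph{roots} have norm $1$. Its norms are integers and its inner products are multiples of $1/2$. The space $V=E/2E$ carries the quadratic form $Q(x)=|x|^2 \bmod 2$, with bilinear form $B(x,y)=2\ip xy \bmod 2$.

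We use the following standard facts (see Conway and Sloane~\cite{SPLAG} and Lepowsky and Meurman~\cite{LM}). Each of the $120$ classes with $Q=1$ contains exactly one pair of opposite roots. Each of the $135$ nonzero classes with $Q=0$ contains exactly $16$ vectors of norm $2$, which form a cross polytope. The group $\Aut(E)$ induces the full orthogonal group of $Q$. Finally, we can write $V=U\times U^*$, where $U$ is four-dimensional over $\F_2$, so that
\[
Q(a,f)=f(a) \qquad\text{and}\qquad B\big((a,f),(a',f')\big)=f(a')+f'(a).
\]
We identify $U$ with $U\times\{0\}$.

A vector in the class $(a,f)$ has \emph{label} $a$ and \emph{color} $f$. If $u$ and $u'\ne\pm u$ are roots and $w\in E$ has norm $2$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ip}
|\ip u{u'}|=\begin{cases}1/2&\text{if $B(u,u')=1$,}\\ 0&\text{if $B(u,u')=0$,}\end{cases}
\qquad
|\ip uw|\le\begin{cases}1/2&\text{if $B(u,w)=1$,}\\ 1&\text{if $B(u,w)=0$.}\end{cases}
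\end{equation}
In particular, the roots of a color $f\ne0$ lie on eight orthogonal lines, whose labels form the set $A_f=\{a\in U: f(a)=1\}$.

Turyn's construction of the Leech lattice (see~\cite{LM}) is
\[
\Lambda=\{(x_1,x_2,x_3)\in E^3 : \text{the colors agree and the labels sum to $0$}\}.
\]
We call the three copies of $\R^8$ \emph{blocks}, and the nonzero norms of the components of a vector make up its \emph{shape}. The set $\sC$ of minimal vectors of $\Lambda$ consists of
\begin{itemize}
\item $3\cdot240$ vectors of shape $(4)$, the doubled roots;
\item $3\cdot15\cdot16^2$ vectors of shape $(2,2)$, whose two nonzero components lie in the same nonzero class of $U$;
\item $3\cdot15\cdot8^2\cdot64$ vectors of shape $(2,1,1)$, with components in classes $(a+b,f)$, $(a,f)$ and $(b,f)$, where $f\ne0$ and $a,b\in A_f$.
\end{itemize}
Note that each vector of norm $2$ in $E$ is the third component of exactly $32$ minimal vectors.

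\begin{lemma}\label{lem:proj}
If $p$ and $q$ are distinct projections of vectors in $\Lambda$ to the same two blocks, then $2\ip pq\le|p|^2+|q|^2-2$. If $h\in E^3$ has norm $2$, then $\ip hz\le2$ for all $z\in\sC$.
\end{lemma}

\begin{proof}
The two components of $p-q$ have the same color. No root has color $0$, so $p-q$ cannot have norm $1$, and hence $|p-q|^2\ge2$. For the second assertion, $2h\in\Lambda$, and so $12-4\ip hz=|2h-z|^2\ge4$.
\end{proof}

\section{Kissing numbers in dimensions $28$ through $30$}\label{sec:lift}

\subsection{Methods}

The next proposition extends Theorem~7.5 of Cohn, Jiao, Kumar and Torquato~\cite{CJKT} in two ways: the lifted vectors need not lie in the lattice, and there is a further layer $Z$. Neither possibility is new in itself. The slack between the lifted and unlifted vectors is used in \cite{TY,Kr}. Cross polytopes at the height of $Z$ occur in the laminated lattices (see~\cite[Section~7]{CJKT}) and, as we recall, are combined with lifting in~\cite{Kr}. Our gains come from the sets to which we apply the proposition.

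\begin{proposition}\label{prop:lift}
Let $\sC_0\subset\R^n$ and $Z\subset\R^n\times\R^d$ be kissing configurations, where both components of each point of $Z$ have norm $2$. Let $S_1,\dots,S_N\subset\R^n$ be disjoint sets of vectors of norm $4$, with union $S$, and let $T_1,\dots,T_N\subset\R^d$ be disjoint sets of vectors of norm $2$, with union $T$. Suppose that
\begin{enumerate}
\item distinct vectors have inner product at most $2$ in $S$ and at most $1$ in each $S_i$;
\item distinct vectors have inner product at most $1$ in $T$ and at most $-1$ in each $T_i$;
\item $\ip xz\le1+\sqrt2$ for $x\in S$ and $z\in\sC_0$;
\item $\ip hz\le2$, $\ip hx\le1$ and $\ip yr\le\sqrt2$ for $(h,y)\in Z$, $z\in\sC_0$, $x\in S$ and $r\in T$.
\end{enumerate}
Then $\tau_{n+d}\ge|\sC_0|+\sum_i|S_i||T_i|+|Z|$.
\end{proposition}

\begin{proof}
Take $\sC_0\times\{0\}$, the set $Z$, and the lifted points $\sqrt{2/3}\,(x,r)$ with $(x,r)\in\bigcup_iS_i\times T_i$. For two distinct lifted points, $\ip x{x'}+\ip r{r'}$ is at most $4-1$ if $x=x'$, at most $1+2$ if $x\ne x'$ lie in the same $S_i$, and at most $2+1$ otherwise. Thus their inner product is at most $2$. A lifted point has inner product at most $\sqrt{2/3}\,(1+\sqrt2)<2$ with each point of $\sC_0\times\{0\}$ or $Z$. The remaining pairs are covered by the hypotheses.
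\end{proof}

For nonzero $c\in U$, let $W_c$ be the set of vectors of norm $2$ in the class $c$. For nonzero $f\in U^*$, let $R_f$ consist of the roots of color $f$, multiplied by $\sqrt2$. Each of these two families consists of $15$ cross polytopes, and vectors in different members of one family have inner product $0$ or $\pm1$.

\begin{lemma}\label{lem:isom}
For every linear isomorphism $\pi\colon U\to U^*$, some orthogonal transformation of $\R^8$ takes $W_c$ to $R_{\pi(c)}$ for all $c\ne0$.
\end{lemma}

\begin{proof}
The preimage $E_U$ of $U$ in $E$ is even and unimodular, so there is an isometry $g\colon E_U\to\sqrt2E$. Then $g(2E)/\sqrt2$ contains $2E$, has index $16$ in $E$ and has even norms. It is therefore the preimage of a four-dimensional subspace on which $Q$ vanishes. By Witt's theorem, we can compose $g$ with an element of $\Aut(E)$ to make that subspace $U$. Now $g/\sqrt2$ induces an isomorphism $\pi_0$ from $E_U/2E=U$ to $E/E_U=U^*$, and $gW_c=R_{\pi_0(c)}$. We obtain every other $\pi$ by composing with a lift to $\Aut(E)$ of an element of $GL(U)$, acting on $U\times U^*$.
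\end{proof}

A \emph{prism} in a four-dimensional space over $\F_2$ is a set of the form $\{c_i+sc_4: 1\le i\le3,\ s\in\F_2\}$, where $c_1,\dots,c_4$ is a basis. The following lemma is a variant of the familiar construction of the Nordstrom--Robinson code from an orthogonal spread (see Calderbank, Cameron, Kantor and Seidel~\cite{CCKS}, and compare \cite[Lemma~7.2]{CJKT}).

\begin{lemma}\label{lem:split}
Let $A$ be a subset of a prism in $U$, and let $\pi\colon U\to U^*$ be a linear isomorphism. In each of the sets
\[
\bigcup_{c\in A}W_c\times W_c \qquad\text{and}\qquad \bigcup_{c\in A}W_c\times R_{\pi(c)},
\]
distinct vectors have inner product at most $2$. Each set can be partitioned into eight parts of size $32|A|$, within which distinct vectors have inner product at most $1$.
\end{lemma}

\begin{proof}
The inner product is at most $1+1$ for different values of $c$, and at most $2+0$ for the same value. For the partition, Lemma~\ref{lem:isom} reduces both cases to the union of the sets $R_f\times R_f$ with $f\in\pi(A)$. Choose a basis $f_1,\dots,f_4$ of $U^*$ so that each such $f$ has the form $f_i+sf_4$ with $i\le 3$, and let $c_1,\dots,c_4$ be the dual basis. Put $e=c_1+c_2+c_3$, so that $f(e)=1$. For $\kappa\in U/\{0,e\}$ and $f=f_i+sf_4$, define
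\[
t_f=s(c_i+c_4)+\sum_{i<j\le3}c_j+\big(\kappa+f(\kappa)e\big).
\]
For $f'=f_j+s'f_4$ we have
\[
f'(t_f)=s\,[i=j]+ss'+[i<j]+f'(\kappa)+f(\kappa),
\]
where a bracketed statement is $1$ if true and $0$ if false. Hence $f(t_f)=0$, and $f'(t_f)+f(t_{f'})=1$ when $f\ne f'$.

The part indexed by $\kappa$ consists of the pairs in $R_f\times R_f$, for all $f\in\pi(A)$, whose underlying roots have labels summing to $t_f$. As $\kappa$ varies, $t_f$ runs once through $\ker f$, so these parts form a partition and have the stated size. Two distinct pairs in one part with the same $f$ have inner product at most $0$. If their colors $f$ and $f'$ differ, then the values of $B$ in the two components sum to $f'(t_f)+f(t_{f'})=1$. By \eqref{eq:ip}, one component contributes $0$ and the other $\pm1$.
\end{proof}

The vectors in $W_c\times R_f$ are not in the Leech lattice, but few minimal vectors are close to them when $f(c)=0$.

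\begin{lemma}\label{lem:twist}
Let $x\in W_c\times\{0\}\times R_f$, where $f(c)=0$. Then $\ip xz\le1+\sqrt2$ for every $z\in\sC$ that neither lies in $W_c\times\{0\}\times W_c$ nor is a doubled root in the third block. The same holds with the first two blocks exchanged.
\end{lemma}

\begin{proof}
Write $x=(w,0,\sqrt2u)$. Because $|z_3|^2\le2$, we have $\ip u{z_3}\le1$, so we may assume that $\ip w{z_1}>1$. If $z_3=0$, then $\ip xz\le2$ by Lemma~\ref{lem:proj}. Otherwise $z_1$ has norm $2$, and $z_1\ne w$ by hypothesis, so $\ip w{z_1}=3/2$. The color $f'$ of $z$ then satisfies $f'(c)=1$. Thus $f'\notin\{0,f\}$, and $z_3$ is a root other than $\pm u$. It follows that $\ip xz\le3/2+\sqrt2/2<1+\sqrt2$.
\end{proof}

For the rest of this section, we identify both $U$ and $U^*$ with $\F_2^3\times\F_2$ using the dot product, and we write elements of $\F_2^3$ as the integers $0,\dots,7$ via their binary digits. The sets $\{1,2,4\}$, $\{5,6,7\}$, $\{1,2,6\}$ and $\{3,4,5\}$ are bases of $\F_2^3$. In particular, the complement in $U$ of the subspace $\{0,3\}\times\F_2$ is a disjoint union of two prisms. By a change of basis, so is the complement of any two-dimensional subspace.

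\subsection{Dimensions $28$ and $29$}

\begin{theorem}
We have $\tau_{28}\ge206688$ and $\tau_{29}\ge211520$.
\end{theorem}

\begin{proof}
We build two families of sets from the following data:
\[
\begin{array}{c|ccc}
&\text{blocks $1,2$}&\text{blocks $1,3$}&\text{blocks $2,3$}\\ \hline
\text{I}&5,\ 6,\ 7&\quad1\mapsto6,\ 2\mapsto1,\ 4\mapsto2\quad&1\mapsto4,\ 2\mapsto5,\ 4\mapsto3\\
\text{II}&1,\ 2,\ 4&\quad5\mapsto5,\ 6\mapsto4^*,\ 7\mapsto3\quad&5\mapsto2,\ 6\mapsto1,\ 7\mapsto6
\end{array}
\]
Each cell specifies a subset $A$ of a prism. An entry $\alpha$ or $\alpha\mapsto\beta$ puts both classes $(\alpha,s)$ in $A$, and in the latter case sets $\pi(\alpha,s)=(\beta,s+1)$. The starred entry is an exception: it contributes only $(6,1)$, with $\pi(6,1)=(4,1)$. Each $\pi$ extends to a linear isomorphism taking $(0,1)$ to $(0,1)$. Moreover $\pi(c)$ vanishes at $c$ for every $c\in A$, because $\alpha\cdot\beta=0$ in each unstarred entry and $(6,1)\cdot(4,1)=0$.

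Apply Lemma~\ref{lem:split} to each cell, using $W_c\times W_c$ in the first column and $W_c\times R_{\pi(c)}$ in the other two, and place the vectors in the indicated blocks. Joining the $i$th parts of the three cells in a row gives eight sets of size $18\cdot32=576$ in family~I, and eight sets of size $17\cdot32=544$ in family~II.

These sixteen sets satisfy condition~(1) of Proposition~\ref{prop:lift}. Within a cell, this is Lemma~\ref{lem:split}. Vectors from different columns share only one block, so their inner product is at most $2$. If they come from the same row, then they lie in different cross polytopes in that block, and it is at most $1$. Vectors from the same column and different rows lie in different cross polytopes in both blocks, so their inner product is at most $2$.

Let $T$ be the root system $D_d=\{\pm e_i\pm e_j\}$. For $d=4$, the orbits of an automorphism of order $3$ with no nonzero fixed vector divide it into eight equilateral triangles centered at $0$. We pair them with family~I. For $d=5$, there is a partition into twelve triangles and two pairs, as Ma et al.~\cite{Ma} observed. Explicitly, with indices modulo $5$, take the ten triangles
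\[
\{e_{i-k}+e_i,\ -e_i-e_{i+k},\ e_{i+k}-e_{i-k}\},\qquad k\in\{1,2\}.
\]
The remaining roots are the vectors $e_j-e_i$ for the steps $i\to j$ of the cycles $(0\,1\,2)$, $(2\,3\,4)$ and $(0\,3\,1\,4)$. They form two more triangles and two pairs with inner product $-1$. We pair eight triangles with family~I, and the other six sets, which contain $16$ roots, with six members of family~II. Condition~(2) holds in both cases.

To form $\sC_0$, remove from $\sC$ the $240$ doubled roots in the third block and the vectors of $S$ from the first column. For each class $c$ used in the second or third column, also remove the $256$ vectors of $W_c\times W_c$ in the corresponding blocks. Condition~(3) then follows from Lemma~\ref{lem:twist}. We have $|\sC_0|=196560-240-18\cdot256=191712$ for $d=4$, and $|\sC_0|=191712-6\cdot192-11\cdot256=187744$ for $d=5$.

Three cross polytopes $X_1,X_2,X_3$ remain unused in each block. They are the sets $W_c$ with $c\in\{0,3\}\times\F_2$ in the first two blocks, and the sets $R_f$ with $f\in\{0,7\}\times\F_2$ in the third. Let $Y_1=\{\pm\sqrt2e_i\}\subset\R^d$. Let $Y_2$ and $Y_3$ consist of the vectors $(\pm1,\pm1,\pm1,\pm1)/\sqrt2$ on four fixed coordinates, with an even and an odd number of minus signs, respectively. These are cross polytopes, with inner products at most $1$ between different ones and at most $\sqrt2$ with $T$. Let $Z$ be the union of the sets $X_j\times Y_j$ over all $j$ and all three blocks. Its inner products are at most $2+0$ or $1+1$, so it is a kissing configuration, of size $48(2d+16)$. For $(h,y)\in Z$, we have $\ip hx\le1$ on $S$ because the cross polytope of $h$ is unused. We have $\ip hz\le2$ on $\sC_0$ by Lemma~\ref{lem:proj} in the first two blocks and by \eqref{eq:ip} in the third.

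Thus condition~(4) holds, and Proposition~\ref{prop:lift} gives
\begin{align*}
\tau_{28}&\ge191712+24\cdot576+1152=206688,\\
\tau_{29}&\ge187744+24\cdot576+16\cdot544+1248=211520.\qedhere
\end{align*}
\end{proof}

\subsection{Dimension $30$}

With six extra dimensions, it pays to lift smaller sets in exchange for a much larger layer $Z$. We will need one fact about the Conway group. The stabilizer of the third block in $\Aut(\Lambda)$ is an involution centralizer $2^{1+8}_+.W(E_8)'$, and it induces on that block the subgroup $W(E_8)'$ of index $2$ in $\Aut(E)$ (see Conway et al.~\cite{ATLAS} and H\"ohn and Mason~\cite{HM}). In particular, every automorphism of $E$ of order $3$, acting on the third block, extends to an automorphism of $\Lambda$.

\begin{theorem}
We have $\tau_{30}\ge224112$.
\end{theorem}

\begin{proof}
Choose a regular hexagon of roots in $E$, and let $H\cong\R^6$ be the orthogonal complement of its plane. Then $E\cap H$ is a scaled $E_6$ lattice, with $72$ roots and $270$ vectors of norm $2$. Let $T$ consist of those roots multiplied by $\sqrt2$. As for $D_4$, it splits into $24$ triangles.

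The classes of the hexagon span a nondegenerate two-dimensional subspace $V_2\subset V$, all of whose nonzero vectors have $Q=1$. None of them lies in $U=U^\perp$, so $L=U\cap V_2^\perp$ is two-dimensional. Let $g\in\Aut(E)$ rotate the plane of the hexagon by $2\pi/3$ and fix $H$; it is a product of two reflections in roots. For $v\in V$, the vector $v+gv$ lies in $V_2$, and it vanishes exactly when $v\in V_2^\perp$. Since $U\cap V_2=0$, it follows that $U\cap gU=L$.

Write $U\setminus L$ as a disjoint union of two prisms. Apply Lemma~\ref{lem:split} to the sets $W_c\times W_c$, with one prism in blocks $1,3$ and the other in blocks $2,3$, in both possible ways. This gives $16$ disjoint subsets of $\sC$ of size $384$, each with inner products at most $1$. Their images under an extension of $g$ are $16$ more, disjoint from the first because $U\cap gU=L$. Let $S_1,\dots,S_{24}$ be any $24$ of these sets, and let $\sC_0=\sC\setminus S$. Conditions (1)--(3) of Proposition~\ref{prop:lift} hold. Note that for $x\in S$, the component $x_3$ has norm $2$, and its class lies in $U\cup gU$ but not in $V_2^\perp$.

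Let $Z=Z_1\cup Z_2\subset\R^{24}\times H$, where
\begin{align*}
Z_1&=\{((h_1,h_2,0),y): (h_1,h_2,y)\in\sC,\ y\in H,\ |y|^2=2\},\\
Z_2&=\{((0,0,w),y): w\in W_c \text{ and } y\in W_c\cap H \text{ for some } c\in L\setminus\{0\}\}.
\end{align*}
Each of these sets is congruent to a subset of $\sC$, and the inner products between them are of the form $\ip y{y'}\le2$. Thus $Z$ is a kissing configuration.

The first and third inequalities in condition~(4) follow from Lemma~\ref{lem:proj} and \eqref{eq:ip}. For the second, let $x\in S$. The class of $y$ lies in $V_2^\perp$, so it differs from that of $x_3$. In $Z_1$ this forces $(h_1,h_2)\ne(x_1,x_2)$, and Lemma~\ref{lem:proj} bounds their inner product by $1$. In $Z_2$ we have $w\ne x_3$ and $B(w,x_3)=0$, so again $\ip w{x_3}\le1$.

We have $|Z_1|=270\cdot32=8640$. For nonzero $c\in L$, the vectors of $W_c$ have inner products $0$ or $\pm1$ with the roots of the hexagon, so their projections to its plane have norm $0$ or $4/3$. These norms sum to $8$ over the cross polytope $W_c$, and hence $10$ of its vectors lie in $H$. Thus $|Z_2|=3\cdot16\cdot10=480$, and the total is $196560+48\cdot384+8640+480=224112$.
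\end{proof}

\section{Kissing numbers in dimensions $31$ through $35$}\label{sec:four}

\subsection{Methods}

We now work in $E^4\subset\R^{32}$, with the blocks numbered modulo $4$. Each set $I$ of three blocks carries a copy $\Lambda_I$ of the Leech lattice, defined as in Section~\ref{sec:leech}. Let $\mathcal{D}$ be the set of all minimal vectors of shape $(4)$ or $(2,2)$ in these four lattices, so that $|\mathcal{D}|=4\cdot240+6\cdot3840=24000$.

By a \emph{line} we mean the span of a root in one of the blocks. When its color is understood, we write $(i,a)$ for the line in block $i$ with label $a$. An \emph{edge} is a pair of lines $(i,a)(j,b)$ of the same color $f$ in different blocks. An edge and a third block $k$ determine a \emph{bundle} of $64$ minimal vectors of $\Lambda_{\{i,j,k\}}$, namely those with a root on each of the two lines and a vector of norm $2$ and class $(a+b,f)$ in block $k$. We call $k$ the \emph{heavy block} and $(a+b,f)$ the \emph{heavy class}.

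\begin{lemma}\label{lem:bundles}
Consider a family of bundles in which any two with the same heavy block and heavy class have disjoint edges. Then their union with $\mathcal{D}$ is a kissing configuration.
\end{lemma}

\begin{proof}
Let $x\in\Lambda_I$ and $x'\in\Lambda_J$ be two of the vectors. We may assume that none of the four lattices contains both. Then each has a nonzero component outside the two blocks $I\cap J$, so their projections $p$ and $p'$ to these blocks have norm at most $3$. Furthermore $\ip x{x'}=\ip p{p'}$. By Lemma~\ref{lem:proj}, this is at most $2$ unless $p=p'$ and $|p|^2=3$. In that case $x$ and $x'$ lie in different bundles but share a component of norm $2$ and a root, contrary to the hypothesis.
\end{proof}

Edges that carry no bundle can be put to another use. A \emph{quad} is a pair of edges that together meet all four blocks, such that the color of each edge vanishes on both labels of the other. The two colors are then distinct. A quad determines $16$ vectors of shape $(1,1,1,1)$, with a root on each of its lines, and these have inner products at most $2$ with one another.

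\begin{lemma}\label{lem:quad}
A vector of a quad has inner product at most $2$ with each vector of $\mathcal{D}$, and with each vector of any bundle whose edge is not one of the two edges of the quad.
\end{lemma}

\begin{proof}
For $\mathcal{D}$ this follows from \eqref{eq:ip}. For a bundle that shares no line with the quad, \eqref{eq:ip} gives the bound $1+1/2+1/2$.

Otherwise, suppose they share the line $(i,a)$ of color $f$, which contributes at most $1$. Let the quad have color $f$ in blocks $i,j$ and color $f'$ in the other two, and let $(t,f)$ be the heavy class, so that the second line of the bundle has label $a+t$. If that line is in block $j$, then by hypothesis it is orthogonal to the line of the quad there, and the heavy block contributes at most $1$. If the heavy block is $j$, then $B=1$ there, and the two remaining contributions are at most $1/2$ each. In the last case, both remaining blocks have color $f'$ in the quad. Since $f$ vanishes on the labels of the quad there, the values of $B$ are $f'(t)$ and $f'(a+t)$. These are equal because $f'(a)=0$, so the two blocks contribute at most $1+0$ or $1/2+1/2$.
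\end{proof}

\subsection{Dimension $32$: $427200$ points on $S^{31}$}

To choose the bundles and quads, we identify both $U$ and $U^*$ with $\F_4^2$, where $\F_4=\{0,1,\omega,\omega^2\}$, so that
\[
f(a)=\Tr\,[f,a],\qquad\text{where } [f,a]=f_1a_2+f_2a_1.
\]
The trace is $0$ on $\{0,1\}$ and $1$ on $\{\omega,\omega^2\}$. Thus $A_f$ is the union of two cosets of $\F_4f$, which we call its \emph{halves}. Number the four cosets of $\{0,f\}$ in $A_f$ as $G_0,\dots,G_3$, so that the halves are $G_0\cup G_2$ and $G_1\cup G_3$. For each $f\ne0$ we define a tournament on $A_f$. Its \emph{long arcs} are $a\to b$ with $a\in G_m$ and $b\in G_{m+1}$, for $m$ modulo $4$. The pairs within a half are oriented arbitrarily.

For each color $f\ne0$ and heavy block $k$, we select the bundles on the edges
\begin{equation}\label{eq:select}
\begin{aligned}
&(k+1,b)(k+2,a),\quad(k+2,b)(k+3,a),\quad(k+3,b)(k+1,a)&&\text{for $a\to b$,}\\
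&(k+3,a)(k+1,a)&&\text{for $a\in A_f$.}
\end{aligned}
\end{equation}
These are $3\cdot28+8=92$ bundles. The sets $\{a,b\}$ with a given sum are disjoint, as are the three edges for one arc, so Lemma~\ref{lem:bundles} applies. Note that no selected bundle has an edge of the form
\begin{equation}\label{eq:free}
(i,a)(i+1,b)\qquad\text{with $a\to b$ or $a=b$.}
\end{equation}
We use \eqref{eq:free} to regard an arc, or a \emph{loop} $(a,a)$, as an edge in any two consecutive blocks.

Let $P(f,f')=\{a\in A_f:f'(a)=0\}$. For $\lambda\in\{\omega,\omega^2\}$ and distinct nonzero colors $f$ and $f'$, we consider three kinds of sets of arcs or loops on $P(f,f')$.
\begin{enumerate}
\item[(a)] If $[f,f']=\lambda$, then $f'(f)=1$, so $P(f,f')$ meets each $G_m$ once. We take the four long arcs in it, which form a directed cycle.
\item[(b)] If $[f,f']=0$, then $P(f,f')$ is a half. We take its four loops.
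\item[(c)] If $[f,f']=0$, we take the two arcs in this half whose ends differ by $\lambda f$.
\end{enumerate}
Each of these sets yields pairwise disjoint edges. A \emph{tile} is specified by $\lambda$, an ordered pair $(f,f')$ and a kind that applies to it. It consists of all quads whose first edge comes from the set of that kind on $P(f,f')$ and whose second edge comes from the set of that kind on $P(f',f)$. For $\lambda=\omega$ the first edge is in blocks $1,2$ and the second in blocks $3,4$. For $\lambda=\omega^2$ they are in blocks $2,3$ and $4,1$.

Every edge occurs in at most one tile. Indeed, its blocks determine $\lambda$, and its color $f$ and labels $a,b$ determine the kind. In kind~(a), two candidates for the other color differ by some $\nu f$ with $\nu\in\F_4$ that vanishes on $a$ and $b$. Then $\Tr(\nu\omega)=\Tr(\nu\omega^2)=0$, so $\nu=0$. In kinds (b) and~(c), the candidates $\omega f$ and $\omega^2f$ sum to $f$, so only one of them vanishes on $a$.

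\begin{lemma}\label{lem:tiles}
Vectors of two distinct quads from the tiles have inner product at most $2$.
\end{lemma}

\begin{proof}
First, suppose the quads have the same $\lambda$. Two distinct edges in the same blocks contribute at most $1+0$ if their colors agree, and at most $1/2+1/2$ if not. This suffices unless the quads share an edge. In that case they lie in the same tile, so their other edges are disjoint and of the same color, and those edges contribute $0$.

Now let $X$ have parameter $\lambda$ and $Y$ have parameter $\lambda^2$. If they share no line, then each block contributes at most $1/2$. Suppose they share $(i,a)$, of color $f$. Let the edges through this line be $(i,a)(j,b)$ in $X$ and $(i,a)(k,c)$ in $Y$, where $\{j,k\}=\{i-1,i+1\}$. Let $f'$ be the other color of $X$ and $f''$ that of $Y$, so that
\[
f'(a)=f'(b)=f''(a)=f''(c)=0.
\]
In blocks $j$ and $k$ the quads have different colors, and the values of $B$ are $f''(b)$ and $f'(c)$, respectively. If $f'=f''$, then both vanish and the inner product is at most $2$. Otherwise, block $i+2$ contributes at most $1/2$, and it is enough to show that one of the two values vanishes.

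If $X$ has kind (b) or~(c), then $a+b\in\{0,\lambda f\}$. Since $[f,f'']\in\{0,\lambda^2\}$ and $\Tr\lambda^3=0$, we get $f''(b)=f''(a+b)=0$. The same argument applies if $Y$ has kind (b) or~(c). If both have kind~(a), then one of the two long arcs enters $a$ and the other leaves it. Hence $b$ and $c$ lie in the same half but in different sets $G_m$, so $b+c\in\{\omega f,\omega^2f\}$. Because $[f,f'+f'']=\lambda+\lambda^2=1$, we find that
\[
f''(b)+f'(c)=(f'+f'')(b+c)=1,
\]
and so one of the two values is $0$.
\end{proof}

\begin{theorem}\label{thm:32}
We have $\tau_{32}\ge427200$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:bundles}, \ref{lem:quad} and~\ref{lem:tiles}, the set $\mathcal{D}$, the selected bundles and the quads of the tiles form a kissing configuration. For each $\lambda$ there are $60$ tiles of kind~(a) and $30$ of each other kind, which gives $2(60\cdot16+30\cdot16+30\cdot4)=3120$ quads. The number of vectors is
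\[
24000+15\cdot4\cdot92\cdot64+3120\cdot16=427200.\qedhere
\]
\end{proof}

\subsection{Dimension $31$: $269966$ points on $S^{30}$}

We next take a cross section of this configuration and restore some of the discarded bundles.

\begin{theorem}
We have $\tau_{31}\ge269966$.
\end{theorem}

\begin{proof}
Fix a root $\rho\in E$, of class $(a_0,f_0)$. Call a label $a\in A_f$ \emph{good} for the color $f$ if the roots of class $(a,f)$ are orthogonal to $\rho$, and \emph{bad} otherwise. For $f=f_0$, only $a_0$ is bad. For each of the other $14$ colors there are four good labels, those with $f_0(a)=f(a_0)$.

We use the freedom in the tournaments as follows. Suppose a good and a bad label in $A_f$ differ by $\omega f$ or $\omega^2f$. We direct the arc toward the good label in the first case and away from it in the second. Then whenever the second edge of a quad of kind~(c) has a good label, its label in block~$4$ is good.

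Keep the vectors from Theorem~\ref{thm:32} that are orthogonal to $(0,0,0,\rho)$. Call an edge \emph{bad} if it avoids block~$4$ and both its labels are bad. For each bad edge, add its bundle in $\Lambda_{\{1,2,3\}}$ if it is not yet present, and delete all quads containing that edge. To see that Lemma~\ref{lem:bundles} still applies, fix a color, a heavy block $k\ne4$ and a set $\{a,b\}$ of bad labels. The bundles with these labels that met block~$4$ are gone, and we now have just two disjoint edges, or one if $a=b$. Lemmas~\ref{lem:quad} and~\ref{lem:tiles} also still apply, so we have a kissing configuration in $\R^{31}$. It remains to count its points.

A cross polytope of vectors of norm $2$ in a class $v$ has no vector orthogonal to $\rho$ if $B(v,\rho)=1$. If $B(v,\rho)=0$, it has $12$, because the inner products with $\rho$ are $0$ or $\pm1$ and their squares sum to $4$. Since $E\cap\rho^\perp$ is a scaled $E_7$ lattice, with $126$ roots and $756$ vectors of norm $2$, there are $63$ such classes $(t,f)$. Seven have $f=0$, seven have $t=0$, and $49$ have neither. Thus $\mathcal{D}$ contributes
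\[
720+126+11520+3\cdot7\cdot16\cdot12=16398
\]
vectors. With heavy block~$4$, each heavy class has $12$ bundles if $t\ne0$ and $8$ if $t=0$, and these contribute $(49\cdot12+7\cdot8)\cdot48=30912$ vectors.

For each other heavy block and each color, a pair of distinct labels now carries three bundles if both are good and two otherwise, and each single label carries one. With $m$ good labels, that makes $64+\binom m2$ bundles. These contribute $3\cdot(15\cdot64+21+14\cdot6)\cdot64=204480$ vectors.

A tile with colors $(f,f')$ retains $nn'$ quads, where $n$ is the number of its first edges that are not bad and $n'$ is the number of its second edges with a good label in block~$4$. Fix $\lambda$, and call the tile \emph{special} if $f_0\in\{f,f',f+f'\}$. There are $12$ special tiles of kind~(a) and $6$ of each other kind, divided equally among these three cases.

If $f_0=f+f'$, then $f_0=1$ on both $P(f,f')$ and $P(f',f)$, while one of $f(a_0)$ and $f'(a_0)$ is $0$. One of the two sets is therefore entirely bad, and $nn'=0$. If $f_0=f$, then $P(f',f)$ is entirely bad when $f'(a_0)=1$. When $f'(a_0)=0$ it is entirely good, and $P(f,f')$ has just one bad label. Replacing $f'$ with $f'+f_0$ shows that each possibility accounts for half of these tiles. The case $f_0=f'$ is the same with the two sets exchanged. This gives the middle column of Table~\ref{table:quads}.

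In a tile that is not special, each of the two sets has two good and two bad labels. In kind~(b), we get $n=n'=2$. In kind~(a), $n'=2$, while $n=4$ if the bad labels of $P(f,f')$ lie in the same half and $n=3$ otherwise. Two labels of $P(f,f')$ in the same half differ by $\lambda^{-1}f$, so $n=4$ exactly when $f_0(\lambda^{-1}f)=0$. That equation holds for $7\cdot4=28$ of the $60$ tiles, including all $12$ special ones. This leaves $16$ tiles with $n=4$ and $32$ with $n=3$.

In kind~(c), $n=1$ if $f_0(\lambda f)=0$ and $n=2$ otherwise, and $n'$ depends on $f'$ in the same way. The colors $f$ and $f'$ lie in one of the four one-dimensional $\F_4$-subspaces not containing $f_0$. Exactly one of the three nonzero colors in such a subspace satisfies the equation, so the subspace contributes $2(1\cdot2+1\cdot2+2\cdot2)=16$ quads.

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
Kind & Special tiles & Other tiles\\ \hline
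(a) & $2\cdot4\cdot4+2\cdot4\cdot3=56$ & $16\cdot4\cdot2+32\cdot3\cdot2=320$\\
(b) & $3\cdot4+4\cdot3=24$ & $24\cdot2\cdot2=96$\\
(c) & $2\cdot2+2\cdot2=8$ & $4\cdot16=64$
\end{tabular}
\medskip
\caption{Quads retained for each value of $\lambda$}
\label{table:quads}
\end{table}

In all, $2\cdot568=1136$ quads remain, and the number of vectors is
\[
16398+30912+204480+1136\cdot16=269966.\qedhere
\]
\end{proof}

\subsection{Dimensions $33$ through $35$}

Theorem~\ref{thm:32} already beats the previous bounds in the next three dimensions, and lifting adds a little more.

\begin{corollary}
We have $\tau_{33}\ge428096$, $\tau_{34}\ge430784$ and $\tau_{35}\ge434368$.
\end{corollary}

\begin{proof}
In the coordinates of Section~\ref{sec:lift}, the sets $\{1,2,4\}\times\F_2$, $\{5,6,7\}\times\F_2$ and $\{3\}\times\F_2$ are disjoint, and each lies in a prism. Assign one to each of the three ways of splitting the four blocks into two pairs, and apply Lemma~\ref{lem:split} to $W_c\times W_c$ in all six pairs. Pairs that share one block use disjoint classes. We thus obtain eight disjoint subsets of $\mathcal{D}$, each of size $2\cdot14\cdot32=896$ and with inner products at most $1$.

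Now use Proposition~\ref{prop:lift} with $Z$ empty and with $\sC_0$ the complement of $S$ in the configuration of Theorem~\ref{thm:32}. The root system $A_1$ is one pair, $A_2$ splits into two triangles, and $A_3=\{e_j-e_i\}$ splits into four, given by the faces of an oriented tetrahedron. The gains are $896$, $4\cdot896$ and $8\cdot896$.
\end{proof}

\section{Open problems}

The clearest gap in our results is in $25$ through $27$ dimensions. There the extra coordinates offer few directions, and the configurations of \cite{Kr,Yang} are larger than any we could construct. It would be interesting to combine their methods with the rotated sets of Section~\ref{sec:lift}, or to find sets of more than $576$ vectors that can play the same role.

We have no reason to think that any bound in Table~\ref{table:main} is sharp. The configurations obtained from Proposition~\ref{prop:lift} are not jammed in the sense of~\cite{CJKT}, since the lifted points touch none of the others and can be rotated together. We do not know whether those in $\R^{31}$ and $\R^{32}$ are jammed, or whether our choice of quads is the best one.

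Finally, Lemma~\ref{lem:bundles} holds for any number of blocks, because two copies of the Leech lattice still share at most two of them. With five or more blocks there are many more ways to place vectors of shape $(1,1,1,1)$. Can enough of them be added to compete with the known configurations in $36$ through $40$ dimensions?

\end{document}
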